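\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Learning degree-2 threshold functions from Gaussian\\ satisfying assignments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

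\begin{document}
\maketitle

\begin{abstract}
How much machinery is needed to learn a Gaussian conditioned on an unknown quadratic inequality? Canonne, De and Servedio~\cite{CDS20} proved that time $\poly(n,1/\eps)$ suffices, even if the inequality holds with probability only $2^{-n}$. Their proof combines a general reduction with algorithms for online learning, statistical query learning, approximate counting and approximate sampling.

We prove the theorem without any of these components. The key fact, obtained from one integration by parts, is that the Chernoff bound for a quadratic in Gaussian variables is tight up to a polynomial factor. Because of this, the Gaussian with the mean and covariance of a suitably reweighted sample is an efficient proposal distribution for rejection sampling. One convex program then determines which proposals to keep.
\end{abstract}

\section{Introduction}

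De, Diakonikolas and Servedio~\cite{DDS15} asked when the uniform distribution on the satisfying assignments of a simple Boolean function can be learned from samples. Canonne, De and Servedio~\cite{CDS20} carried the question over to $\R^n$. Their main algorithmic result concerns degree-2 polynomial threshold functions (PTFs), the functions $\sign(q(x))$ with $q$ of degree at most two. It says that a normal distribution restricted to the satisfying assignments of such a function can be learned in polynomial time. The difficulty is that the satisfying set may be both non-convex and exponentially small. It is then unclear how to sample from it even when $q$ is known.

\paragraph{This work: a direct argument.}
The proof in~\cite{CDS20} adapts the general reduction of~\cite{DDS15} and supplies the four algorithms that it calls:
\begin{enumerate}
\item a \emph{densifier}, which finds a region where satisfying assignments are common, built on the online halfspace learner of Maass and Tur\'an~\cite{MT94};
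\item an approximate counter, built on the approximation scheme of Li and Shi~\cite{LS14};
\item an approximate sampler, obtained from the counter in the manner of~\cite{JVV86};
\item the statistical query learner for halfspaces of Blum, Frieze, Kannan and Vempala~\cite{BFKV98}.
\end{enumerate}
The first three work on exponentially fine grids and require rounding arguments. We replace the reduction and all four algorithms by a reweighting loop, rejection sampling, and one convex program.

\subsection{The learning framework}

Let $\calN=\calN(0,1)^n$, and for $f\colon\R^n\to\{-1,1\}$ let $\calN_f$ be $\calN$ conditioned on $f=1$. The learner sees independent draws from $\calN_f$ and has no other access to $f$. It must output an efficient sampler whose distribution is close to $\calN_f$ in total variation distance. Any other known normal background distribution reduces to $\calN$, possibly in lower dimension, by an affine change of variables.

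\subsection{Our results}

We give a new proof of the following theorem of~\cite[Section 4]{CDS20}.

\begin{theorem}[Informal; the detailed version is Theorem~\ref{thm:detailed}]\label{thm:informal}
If $f$ is an unknown degree-2 PTF whose satisfying assignments have mass at least $2^{-n}$ under $\calN$, then $\calN_f$ can be learned to total variation distance $\eps$ in time $\poly(n,1/\eps)$.
\end{theorem}

\noindent\textbf{Discussion.}
We quote three standard results: the Vapnik--Chervonenkis inequality, the Carbery--Wright inequality, and the convergence rate of the subgradient method. The first two are also used in~\cite{CDS20}. Our detailed statement allows any lower bound on the mass and drops the condition $\eps=2^{-o(n)}$. Our exponents are large, as we chose them to keep the bookkeeping short. We do not revisit the other results of~\cite{CDS20}, on deterministic counting, log-concave backgrounds, and hardness.

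\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:informal} that we know is the one in~\cite{CDS20}. Work on Gaussians with unknown truncation~\cite{KTZ19,LMZ24,VW26} and on learning from positive examples~\cite{LMZ26} allows the background distribution to be unknown. However, it does not give polynomial time for quadratic regions of exponentially small mass. For example, V\'ari-Kakas and Wiedmer~\cite{VW26} estimate a Gaussian truncated by a degree-$k$ PTF of mass $p$ in time $(n/p)^{O(k)}/\eps^2$, without learning the truncation set.

Several ideas below come from elsewhere. The plan of first finding a region where the target is dense, and then learning inside it, is from~\cite{DDS15,CDS20}. Our reweighting loop is the Fedorov--Wynn iteration for $D$-optimal design~\cite{Wyn70,Fed72} with a linear cost term, as in constrained design~\cite{CF95}. Its analysis resembles Khachiyan's for enclosing ellipsoids~\cite{Kha96}. Exponential tilting is the classical route to lower bounds on tails~\cite{BR60}, and Glasserman, Heidelberger and Shahabuddin~\cite{GHS00} used it to simulate tails of Gaussian quadratics. Our integration by parts is a standard identity from Stein's method, used to estimate densities in~\cite{NV09}. The convex program minimizes the perceptron loss, written in terms of positive and unlabeled examples as in~\cite{dPNS15}. Its analysis is a robust form of Chow's argument~\cite{Cho61}; see~\cite{DKS18} for a related use of anticoncentration.

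\subsection{Our techniques}

Let $f=\sign(q^*)$, and let $p$ be the mass of $S=\{q^*\ge0\}$ under $\calN$.

\medskip\noindent\textbf{Densifying and sampling in one step.}
Put any weights on the sample, and let $G$ be the Gaussian with the weighted mean and covariance. Since $q^*$ has degree two and is nonnegative on the sample, $\E_G[q^*]\ge0$. By the tightness of the Chernoff bound, this forces the relative entropy $D$ of $G$ with respect to $\calN$ to satisfy $e^{-D}=O(n^2p)$. We choose the weights to make $D$ nearly minimal. Then the whole sample lies in a region $R$ on which $\calN(x)\le e^{1-D}G(x)$. This one inequality shows that $S$ is dense in $R$ and that $R$ can be sampled by rejection from $G$.

\medskip\noindent\textbf{Learning inside the region.}
For a quadratic $q$, the function $\max(q,0)-q\ind_S$ equals $|q|$ where $\sign(q)\ne f$, and vanishes elsewhere. The mean of the first term can be estimated from unlabeled points of $R$. The mean of the second is proportional to the mean of $q$ on positive examples, which we normalize to one. So we minimize the first term, which is convex in $q$.

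\section{Preliminaries}\label{sec:prelim}

\paragraph{Details of the model.}
A sampler driven by finitely many bits has a discrete output, which is at total variation distance one from $\calN_f$. The theorem therefore presupposes a convention about real numbers. We use the usual one: arithmetic, comparisons, square roots, $\exp$, $\ln$, and drawing a uniform or standard normal real each take unit time. (The proof in~\cite{CDS20} likewise treats rotations and one-dimensional Gaussian integrals as exact.) We set $\sign(0)=1$.

\paragraph{Detailed theorem statement.}
The theorem of~\cite{CDS20} is contained in the case $b=n$ of the following.

\begin{theorem}\label{thm:detailed}
Let $f$ be an unknown degree-2 PTF on $\R^n$ with $\calN(f^{-1}(1))\ge2^{-b}$. Given $b\ge1$, parameters $\eps,\delta\in(0,1)$, and independent draws from $\calN_f$, one can construct a sampler whose output distribution $\calD'$ satisfies $\dtv(\calD',\calN_f)\le\eps$ with probability at least $1-\delta$. Both the construction and the sampler run in time $\poly(n,b,1/\eps,\log(1/\delta))$.
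\end{theorem}

We may assume that $n$ exceeds $b$, $1/\eps$, $\log_2(1/\delta)$, and a large absolute constant. To arrange this, append independent standard normal coordinates to each example, and delete them from the sampler's output. The padded problem has the same PTF and the same mass, and deleting coordinates cannot increase total variation distance. From now on $n$ is large, all implied constants are absolute, and
\[
\theta:=n^{-12},\qquad \eta:=n^{-30},\qquad m:=n^{63}.
\]

\paragraph{Notation and terminology.}
A \emph{quadratic} is a real polynomial of degree at most two. We write $y_+=\max(y,0)$ and $|x|$ for the Euclidean norm. For a distribution $\calD$, we write $\calD(x)$ for its density and $\calD_A$ for $\calD$ conditioned on $A$. A finite multiset is identified with the uniform distribution on it.

All Gaussians are nondegenerate. If $G$ has mean $\mu$ and covariance $\Sigma$, its \emph{standard coordinates} are $z=\Sigma^{-1/2}(x-\mu)$. Its log-likelihood ratio and relative entropy with respect to $\calN$ are
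\begin{align}
L_G(x)&:=\ln\frac{G(x)}{\calN(x)}=\tfrac12\big(|x|^2-|z|^2-\ln\det\Sigma\big),\notag\\
D_G&:=\E_G[L_G]=\tfrac12\big(\E_G|x|^2-n-\ln\det\Sigma\big)\ \ge\ 0.\label{eq:D}
\end{align}
Subtracting gives
\begin{equation}\label{eq:LD}
2\big(L_G(x)-D_G\big)=|x|^2-\E_G|x|^2+n-|z|^2 .
\end{equation}

\subsection{The standard results we use}

\begin{definition}
A finite multiset $X$ is \emph{$\eta$-representative} for $\calD$ if $|X(q\ge0)-\calD(q\ge0)|\le\eta$ for every quadratic $q$.
\end{definition}

\begin{fact}[\cite{VC71}]\label{fact:vc}
For any distribution $\calD$ on $\R^n$, a multiset of $m$ independent draws is $\eta$-representative for $\calD$ except with probability $4(2m+1)^{V}e^{-m\eta^2/8}\le e^{-n}$. Here $V=\binom{n+2}{2}$ is the dimension of the space of quadratics, which bounds the VC dimension of the sets $\{q\ge0\}$.
\end{fact}

Suppose that $X$ is $\eta$-representative for $\calD$, and that a quadratic $q$ has $|q|\le K$ on both supports. Since $\E[q_+]=\int_0^K\Pr[q\ge s]\,ds$ and $q=q_+-(-q)_+$, we have
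\begin{equation}\label{eq:means}
\big|\E_X[q_+]-\E_\calD[q_+]\big|\le\eta K,\qquad \big|\E_X[q]-\E_\calD[q]\big|\le2\eta K .
\end{equation}

\begin{fact}[{\cite[Theorem 8]{CW01}}]\label{fact:cw}
For every Gaussian $G$, nonzero quadratic $q$, and $\tau>0$,
\[
G\big(|q|\le\tau\,\E_G[q^2]^{1/2}\big)=O(\sqrt\tau).
\]
\end{fact}

Taking $\tau$ to be a small constant shows that $\E_G|q|=\Omega(\E_G[q^2]^{1/2})$. Hence there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:pospart}
\E_G[q_+]=\tfrac12\E_G|q|\ge c\,\E_G[q^2]^{1/2}\qquad\text{whenever }\E_G[q]=0.
\end{equation}

\begin{fact}[{see \cite[Theorem 3.2]{Bub15}}]\label{fact:subgrad}
Consider a convex function on a Euclidean ball of radius $\rho$, given with subgradients of norm at most $\Lambda$. The projected subgradient method minimizes it to within $\eta$ in $\lceil(\Lambda\rho/\eta)^2\rceil$ steps.
\end{fact}

\section{A direct learning algorithm for degree-2 PTFs under the normal distribution}

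Write $S=f^{-1}(1)=\{q^*\ge0\}$, where $q^*$ is a nonzero quadratic, and let $p=\calN(S)$. Thus $\calN_f=\calN_S$. By the padding argument, it suffices to prove the following.

\begin{theorem}[Theorem~\ref{thm:detailed}, restated after padding]\label{thm:padded}
If $p\ge2^{-n}$, then in time $\poly(n)$ one can construct a $\poly(n)$-time sampler whose distribution is, with probability at least $1-2^{-n}$, within total variation distance $1/n$ of $\calN_S$.
\end{theorem}

The analysis rests on a converse to the Chernoff bound $p\le\E_\calN[e^{tq^*}]$, which we prove in Section~\ref{sec:chernoff}.

\begin{lemma}\label{lem:chernoff}
If $p\ge2^{-n}$, then there is a $t\ge0$ with $\E_\calN[e^{tq^*}]=O(n^2p)$.
\end{lemma}

Here is the entire algorithm, with $B:=\{x:|x|^2\le10n\}$. It aborts if a step is undefined or exceeds the time bound proved for it below.

\begin{framed}
\begin{enumerate}
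\item Draw a multiset $X$ of $m$ examples from $\calN_S$. Let $\lambda$ be the uniform distribution on $X$.
\item Let $G$ be the Gaussian with the mean and covariance of $\lambda$. If some $x\in X$ has $L_G(x)<D_G-1$, add $n^{-3}$ to the weight of $x$, renormalize $\lambda$, and repeat this step.
\item Let $R=\{x\in B: L_G(x)\ge D_G-1\}$. Draw a multiset $U$ of $m$ points from $\calN_R$, by rejection sampling from $G$.
\item Writing $\|q\|=\E_G[q^2]^{1/2}$, find a quadratic $\hat q$ that is feasible and within $\eta$ of optimal for
\begin{equation}\label{eq:program}
\text{minimize }\ \E_U[q_+]\quad\text{subject to}\quad \E_X[q]=1,\quad \|q\|\le2/\theta .
\end{equation}
\item Output the rejection sampler from $G$ for $\calN_{\hat S}$, where $\hat S=R\cap\{\hat q\ge0\}$.
\end{enumerate}
\end{framed}

\subsection{Construction of a densifier and a sampler by moment matching}\label{sec:densifier}

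This subsection analyzes Steps 1--3. We call $X$ \emph{good} if $X\subseteq S\cap B$ and $X$ is $\eta$-representative for $\calN_S$.

\begin{claim}\label{clm:good}
$X$ is good except with probability $2e^{-n}$.
\end{claim}
\begin{proof}
Since $\E_\calN[e^{|x|^2/4}]=2^{n/2}$, the complement of $B$ has mass at most $2^{n/2}e^{-5n/2}$ under $\calN$. So some example falls outside $B$ with probability at most $m\cdot2^n\cdot2^{n/2}e^{-5n/2}\le e^{-n}$. Now apply Fact~\ref{fact:vc}.
\end{proof}

\begin{lemma}\label{lem:loop}
If $X$ is good, then Step 2 stops after $O(n^5)$ updates.
\end{lemma}
\begin{proof}
Since $D_G\ge0$, it suffices to show that $D_G$ starts at $O(n^2)$ and drops by at least $s/2$ in each update, where $s=n^{-3}$.

Let $w=2^{-n-2}$. A slab of half-width $w$ has mass at most $w$ under $\calN$, and so at most $1/4$ under $\calN_S$. It is defined by a quadratic inequality, so it contains at most half of $X$. Thus $X$ has variance at least $w^2/2$ in every direction. The initial $G$ is therefore nondegenerate, and \eqref{eq:D} with $X\subseteq B$ gives $D_G=O(n^2)$.

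For the updates, let $v_x=(1,x)\in\R^{n+1}$ and $M=\E_\lambda[v_xv_x^\top]$. Then $\tr M=1+\E_G|x|^2$. Taking a Schur complement gives $\det M=\det\Sigma$ and $v_x^\top M^{-1}v_x=1+|z|^2$. In particular,
\[
2D_G=\tr M-(n+1)-\ln\det M .
\]
Consider an update at $x$. Put $r=|v_x|^2-\tr M$ and $\kappa=v_x^\top M^{-1}v_x$, and note that $|r|\le10n$. By~\eqref{eq:LD}, the condition $L_G(x)<D_G-1$ says that
\[
\kappa>\kappa_0:=r+n+3 .
\]
The update replaces $M$ by the positive definite matrix $(M+sv_xv_x^\top)/(1+s)$. Since $\det(M+sv_xv_x^\top)=(1+s\kappa)\det M$, the change in $2D_G$ is
\[
\frac{sr}{1+s}+(n+1)\ln(1+s)-\ln(1+s\kappa).
\]
Replacing $\kappa$ by $\kappa_0$ only increases this expression, and $|\kappa_0|=O(n)$. Expanding in $s$, the change is at most
\[
s(r+n+1-\kappa_0)+O(s^2n^2)=-2s+O(s/n)\le-s. \qedhere
\]
\end{proof}

From now on $G$ denotes the final Gaussian of Step 2.

\begin{lemma}\label{lem:region}
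If $X$ is good, then $X\subseteq R$ and the following hold.
\begin{enumerate}
\item[(a)] Agreement: $\calN_S(R)\ge1-2\eta$.
\item[(b)] Density: $\beta:=\calN_R(S)=\Omega(n^{-2})$.
\item[(c)] Domination: $\calN_R(x)\le O(n^2)\,G(x)$ for all $x$.
\item[(d)] Sampling: if $A\subseteq R$ and $\calN(A)\ge p/4$, then $n^4$ draws from $G$ and membership tests for $A$ yield an exact draw from $\calN_A$, except with probability $e^{-\Omega(n^2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $R$ is defined by two quadratic inequalities, and both hold on all of $X$. Each therefore fails with probability at most $\eta$ under $\calN_S$. This gives (a), and also $\calN(R)\ge\calN(R\cap S)\ge p/2$.

The distributions $G$ and $\lambda$ have the same moments up to order two, so $\E_G[q^*]=\E_\lambda[q^*]\ge0$. With $t$ from Lemma~\ref{lem:chernoff}, Jensen's inequality gives
\[
e^{-D_G}\le\exp\big(\E_G[tq^*-L_G]\big)\le\E_G\big[e^{tq^*-L_G}\big]=\E_\calN\big[e^{tq^*}\big]=O(n^2p).
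\]
By the definition of $R$, it follows that
\begin{equation}\label{eq:envelope}
\calN(x)\le e^{1-D_G}\,G(x)\le O(n^2p)\,G(x)\qquad\text{for all }x\in R .
\end{equation}
Integrating gives $\calN(R)=O(n^2p)$, which proves (b). Dividing \eqref{eq:envelope} by $\calN(R)$ proves (c).

For (d), draw $x$ from $G$ and accept it with probability $\ind_A(x)\,e^{D_G-1-L_G(x)}$, which is at most one. An accepted point has density proportional to $\ind_A(x)\calN(x)$. A trial accepts with probability $e^{D_G-1}\calN(A)=\Omega(n^{-2})$. The sampler returns the first accepted point, or the origin if all $n^4$ trials reject.
\end{proof}

\subsection{Learning inside the dense region: one convex program}\label{sec:program}

This subsection shows that Step 4 learns $f$ under $\calN_R$.

\begin{lemma}\label{lem:program}
Suppose that $X$ is good and that $U\subseteq R$ is $\eta$-representative for $\calN_R$. Then \eqref{eq:program} is feasible, Step 4 takes time $\poly(n)$, and $\calN_R(\sign(\hat q)\ne f)=O(n^{-4})$.
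\end{lemma}

We first compare the values of a quadratic on $R$ with its norm.

\begin{claim}\label{clm:norm}
Suppose that $X$ is good. Every nonzero quadratic $q$ satisfies
\[
\text{\rm(i)}\ \ \sup_R|q|\le O(n)\,\|q\|,\qquad\qquad\text{\rm(ii)}\ \ \calN_R\big(|q|<\theta\|q\|\big)=O(n^{-4}).
\]
\end{claim}
\begin{proof}
By \eqref{eq:LD}, every $x\in R$ has $|z|^2\le|x|^2+n+2=O(n)$. The functions $1$, $z_i$, $z_iz_j$ $(i<j)$ and $(z_i^2-1)/\sqrt2$ form an orthonormal basis of the quadratics under $G$. Their squares sum to $1+n/2+|z|^4/2$, which is $O(n^2)$ on $R$. So (i) follows from Cauchy--Schwarz. By Lemma~\ref{lem:region}(c) and Fact~\ref{fact:cw}, the probability in (ii) is $O(n^2\sqrt\theta)=O(n^{-4})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Let $T=R\cap S$. By Lemma~\ref{lem:region}(a), $\dtv(\calN_T,\calN_S)\le2\eta$. So $X$ is $3\eta$-representative for $\calN_T$.

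\emph{Feasibility.} Claim~\ref{clm:norm}(ii) gives $\calN_T(q^*<\theta\|q^*\|)\le O(n^{-4})/\beta=O(n^{-2})$. Hence $q^*\ge\theta\|q^*\|$ on at least half of $X$. Also $q^*\ge0$ on all of $X$, so $\E_X[q^*]\ge\theta\|q^*\|/2$. We rescale $q^*$ so that $\E_X[q^*]=1$, and it is then feasible.

\emph{Running time.} In the orthonormal basis above, the feasible set is a Euclidean ball of radius at most $2/\theta$ inside a hyperplane. A subgradient of the objective at $q$ is the linear functional $h\mapsto\E_U[h\ind_{q\ge0}]$, whose norm is $O(n)$ by Claim~\ref{clm:norm}(i). So Fact~\ref{fact:subgrad} finds $\hat q$ in time $\poly(n)$.

\emph{Accuracy.} Pointwise, $|q|\ind_{\sign(q)\ne f}=q_+-q\ind_S$. Therefore
\[
\Delta(q):=\E_{\calN_R}\big[|q|\ind_{\sign(q)\ne f}\big]=\E_{\calN_R}[q_+]-\beta\,\E_{\calN_T}[q].
\]
A feasible $q$ has $\E_X[q]=1$ and $\sup_R|q|=O(n/\theta)$. Applying \eqref{eq:means} to both terms gives
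\[
\Delta(q)=\E_U[q_+]-\beta\pm O(\eta n/\theta).
\]
Since $\Delta(q^*)=0$ and $\E_U[\hat q_+]\le\E_U[q^*_+]+\eta$, we obtain $\Delta(\hat q)=O(\eta n/\theta)$. Moreover, $1=\E_X[\hat q]\le O(n)\|\hat q\|$. By Claim~\ref{clm:norm}(ii) and Markov's inequality,
\[
\calN_R(\sign(\hat q)\ne f)\le\calN_R\big(|\hat q|<\theta\|\hat q\|\big)+\frac{\Delta(\hat q)}{\theta\|\hat q\|}
=O(n^{-4})+O\Big(\frac{\eta n^2}{\theta^2}\Big)=O(n^{-4}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:padded} assuming Lemma~\ref{lem:chernoff}}

Condition on a good $X$. By Lemma~\ref{lem:region}(d), Step 3 produces $m$ independent draws from $\calN_R$, except with probability $me^{-\Omega(n^2)}$. By Claim~\ref{clm:good} and Fact~\ref{fact:vc}, the hypotheses of Lemma~\ref{lem:program} therefore hold except with total probability $3e^{-n}+me^{-\Omega(n^2)}\le2^{-n}$. Assume that they hold. Then every step takes time $\poly(n)$, by Lemmas~\ref{lem:loop}--\ref{lem:program}.

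With $T=R\cap S$ as before,
\[
\dtv(\calN_{\hat S},\calN_T)=1-\frac{\calN(\hat S\cap T)}{\max\{\calN(\hat S),\calN(T)\}}
\le\frac{\calN(\hat S\,\triangle\,T)}{\calN(T)}
=\frac{\calN_R(\sign(\hat q)\ne f)}{\beta}=O(n^{-2}).
\]
The bound on the symmetric difference also gives $\calN(\hat S)\ge\calN(T)/2\ge p/4$. So Lemma~\ref{lem:region}(d) applies to $\hat S$, and the sampler of Step 5 runs in time $\poly(n)$ and is within $e^{-\Omega(n^2)}$ of $\calN_{\hat S}$. Its distance from $\calN_S$ is at most $e^{-\Omega(n^2)}+O(n^{-2})+2\eta\le1/n$. \qed

\subsection{Proof of Lemma~\ref{lem:chernoff}}\label{sec:chernoff}

If $q^*$ is constant, then $p=1$ and $t=0$ works. Next suppose that $q^*$ is nonconstant and $\E_\calN[q^*]\ge0$. Let $q=q^*-\E_\calN[q^*]$, so that $q_+$ vanishes outside $S$. By \eqref{eq:pospart} and Cauchy--Schwarz,
\[
c\,\E_\calN[q^2]^{1/2}\le\E_\calN[q_+]\le\E_\calN[q^2]^{1/2}\sqrt p .
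\]
Thus $p\ge c^2$, and again $t=0$ works. We may therefore assume that $q^*$ is nonconstant and $\E_\calN[q^*]<0$.

\paragraph{Choosing the tilt.}
The function $Z(t)=\E_\calN[e^{tq^*}]$ is finite exactly when $I-t\nabla^2q^*$ is positive definite. This holds on an open interval containing $0$, on which $Z$ is smooth. Let $t_{\max}\in(0,\infty]$ be its right endpoint. By Fatou's lemma, $Z(t)\to\infty$ as $t\uparrow t_{\max}$. (If $t_{\max}$ is finite, use $Z(t_{\max})=\infty$. Otherwise use $\calN(q^*>0)=p>0$.) Since $Z'(0)<0$, there is a $t\in(0,t_{\max})$ with $Z'(t)=0$. Fix this $t$, write $Z=Z(t)$, and set
\[
Y=tq^*,\qquad H(x)=e^{Y(x)}\calN(x)/Z,\qquad W=e^{-Y}\ind_{Y\ge0}.
\]
Then $H$ is a Gaussian, and all expectations below are under $H$. We have $\E[Y]=tZ'(t)/Z=0$ and $\E[W]=p/Z$. Our goal is thus to show that $\E[W]=\Omega(n^{-2})$.

\paragraph{The standard deviation of $Y$ is $O(n)$.}
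Let $\mu$, $\Sigma$ and $z$ now denote the mean, covariance and standard coordinates of $H$. Since $L_H=Y-\ln Z$ and $Z\ge p$, we have $D_H=-\ln Z\le n$. The inequality $\ln y\le y/2$ gives $\ln\det\Sigma\le\frac12\tr\Sigma\le\frac12\E|x|^2$. So \eqref{eq:D} yields
\[
|\mu|^2+\tr\Sigma=\E|x|^2\le4D_H+2n\le6n .
\]
Substituting $x=\mu+\Sigma^{1/2}z$ in \eqref{eq:LD}, we get
\[
Y=L_H-D_H=z^\top Az-\tr A+a\cdot z,\qquad\text{where }A=\tfrac12(\Sigma-I),\quad a=\Sigma^{1/2}\mu .
\]
The Frobenius norm of $A$ is at most $\frac12(\tr\Sigma+\sqrt n)$, and $|a|^2\le|\mu|^2\tr\Sigma$. Hence
\[
0<\sigma^2:=\E[Y^2]=2\|A\|_F^2+|a|^2=O(n^2).
\]

\paragraph{Integration by parts.}
The vector field $u(z)=Az+a$ satisfies $z\cdot u-\dv u=Y$. Gaussian integration by parts in $z$ therefore gives $\E[Y\varphi]=\E[u\cdot\nabla\varphi]$ for every bounded, locally Lipschitz $\varphi$ whose gradient grows at most polynomially. Take $\varphi=1-e^{-Y_+}$, whose gradient is $W\nabla Y$ almost everywhere. This gives
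\begin{equation}\label{eq:stein}
\E\big[Y_+(1-e^{-Y_+})\big]=\E[\Gamma W],\qquad\text{where }\Gamma:=u\cdot\nabla Y=2z^\top A^2z+3(Aa)\cdot z+|a|^2 .
\end{equation}

For the right side, $\E[\Gamma]=\sigma^2$ and
\[
\Var[\Gamma]=8\|A^2\|_F^2+9|Aa|^2\le8\|A\|_F^4+9\|A\|_F^2|a|^2\le3\sigma^4 .
\]
So $\E[\Gamma^2]\le4\sigma^4$. Since $W^2\le W$, Cauchy--Schwarz gives $\E[\Gamma W]\le2\sigma^2\sqrt{\E[W]}$.

For the left side, we use $1-e^{-y}\ge y/(1+y)$ for $y\ge0$, then Cauchy--Schwarz, and finally $c\sigma\le\E[Y_+]\le\sigma$, where the lower bound is \eqref{eq:pospart}:
\[
\E\big[Y_+(1-e^{-Y_+})\big]\ge\E\Big[\frac{Y_+^2}{1+Y_+}\Big]\ge\frac{\E[Y_+]^2}{1+\E[Y_+]}\ge\frac{c^2\sigma^2}{1+\sigma}.
\]
Comparing the two sides of \eqref{eq:stein}, we conclude that
\[
\frac pZ=\E[W]\ge\frac{c^4}{4(1+\sigma)^2}=\Omega(n^{-2}).
\]
This proves Lemma~\ref{lem:chernoff}, and with it Theorems~\ref{thm:padded} and~\ref{thm:detailed}. \qed

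\end{document}
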